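\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\A}{{\mathbf A}}
\newcommand{\pH}{{}^{\rm p}\!H}

\begin{document}

\title{Characteristic cycle of the external product\\
modulo permutations of the factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a finite group permute the factors of an external product of
constructible complexes in characteristic $p$.
We compute the singular support and the characteristic cycle of the
invariants on the quotient, twisted by any representation.
There is no restriction on the dimensions, on the ramification
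or on the order of the group.
The formula extends to properly transversal fiber products
over a smooth base.
\end{abstract}

A constructible complex on a smooth scheme has a singular support
\cite{Be} and a characteristic cycle \cite{CC}.
Saito proved that both are multiplicative for the external product
\cite[Theorem 2.2]{Sa}.
When some factors coincide, a permutation group acts on the product,
and this action defines the symmetric and alternating powers.
Multiplicativity alone does not give their characteristic cycles.

Theorem \ref{main} is an equivariant form of Saito's theorem.
Let a finite group $G$ permute the factors of
$\cK=\boxtimes_{i\in I}\cF_i$ on $X=\prod_iX_i$.
Let $\pi\colon X\to X/G\subset M$ be the quotient followed by a closed
immersion into a smooth scheme, and let $\rho$ be a representation of $G$.
For the perverse cohomology sheaves of the derived invariants, we prove
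$$CC\,\pH^q(G,\pi_*\cK\otimes\rho)
=\sum_{(H,D)}\dim H^q(H,V_D\otimes\rho)\cdot Z_{H,D}.$$
Here $H$ is a stabilizer, $D$ is a component of $\prod_iSS\cF_i$,
the $Z_{H,D}$ are explicit and distinct prime cycles, and $V_D$ is a
tensor product of graded vector spaces recording the multiplicities
of the factors.
Saito's theorem is the case $G=1$.
If $|G|$ is invertible in the coefficient field, we obtain
$$CC(\pi_*\cK\otimes\rho)^G=\frac1{|G|}\sum_{\sigma\in G}
\chi_\rho(\sigma)\cdot\pi_{\sigma!}
\bigl(\boxtimes_{O\in I/\sigma}CC\cF_O\bigr)$$
in Corollary \ref{char}.
The operation $\pi_{\sigma!}$ is defined on the fixed locus of $\sigma$
in $T^*X$. If $p$ divides the order of $\sigma$, it differs in general
from the usual push-forward by $X^\sigma\to M$.
Corollary \ref{milnor} is a Milnor formula for the group action on
vanishing cycles.
Theorem \ref{rel} treats fiber products over a smooth base.
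A final example shows that its dimension hypothesis cannot be omitted.

The proof goes as follows.
Although $\pi$ may be wildly ramified, the inverse image of
$\prod_iSS\cF_i$ by $d\pi$ has the expected dimension and is
generically reduced (Proposition \ref{geom}).
Functions of the form $\sum_ig_i(x_i)$ then suffice to determine all
the multiplicities, by induction on the stabilizer.
For these functions we use the Thom--Sebastiani formula after a local
Fourier transform, following Fu \cite{Fu}, because in that form it is
compatible with permutations.
Fiber products are reduced to products by Lagrange multipliers.

The closest earlier result is Sawin's formula \cite[Theorem 2.10]{Sw}
for a perverse sheaf on a {\em curve} and a representation of the
symmetric group in characteristic $0$; our multiplicities generalize his.
Symmetric powers of curves were also treated by Laumon \cite{La2}
in characteristic $0$ and by Orgogozo and Riou \cite{OR} for tame sheaves.
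On a curve, the components of a singular support are the zero section and
fibers, and the symmetric powers are smooth.
In higher dimension the components need not be Lagrangian and the
quotients are singular.
Over $\mathbf C$, formulas for characteristic classes of symmetric
products are given in \cite{Oh} and \cite{MS}.
A microlocal version of the case $G=1$ is proved in \cite{SXY}.
For $G=1$, Theorem \ref{rel} follows from \cite{Sa} and
\cite[Theorem 7.6]{CC}; see also \cite[Theorem 2.2]{SFFK}.

\section{Nearby cycles and permutations}\label{s1}

Let $k$ be an algebraically closed field of characteristic $p>0$.
The case of a perfect field reduces to this by base change;
for characteristic $0$, see the end of Section \ref{s3}.
Smooth schemes are of finite type over $k$ and equidimensional,
and points are closed unless stated otherwise.
Let $\Lambda$ be a finite field of characteristic $\ell\ne p$ or a finite
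extension of $\mathbf Q_\ell$.
Constructible complexes are bounded, and we omit Tate twists.

Let $C\subset T^*X$ be closed and conical.
For a proper morphism $\pi\colon X\to M$ of smooth schemes,
$\pi_\circ C\subset T^*M$ is the image of
$d\pi^{-1}(C)\subset X\times_MT^*M$.
A morphism $h\colon Y\to X$ is {\em $C$-transversal} if $dh$ kills no
non-zero vector in $h^*C=Y\times_XC$.
Then $dh$ is finite on $h^*C$, and its image is denoted by $h^\circ C$.
It is {\em properly} $C$-transversal if moreover $\dim h^*C\le\dim Y$.
A morphism $X\to B$ is {\em $C$-acyclic} if no non-zero covector on $B$
pulls back into $C$.
A function $f$ has an {\em isolated $C$-characteristic point} at $x$ if
$df^{-1}(C)\subset\{x\}$ near $x$.
We use the following facts.

(a) The set $SS\cK$ has pure dimension $\dim X$ and is the union of the
$SS\,\pH^q\cK$. The condition $SS\cK\subset C$ is stable under cones.
An $SS\cK$-acyclic morphism is locally acyclic relatively to $\cK$.
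We have $SS\,R\pi_*\cK\subset\pi_\circ SS\cK$ for proper $\pi$, and
$SS\,h^*\cK\subset h^\circ SS\cK$ for $SS\cK$-transversal $h$ \cite{Be}.

(b) If $\cK$ is perverse, then $CC\cK$ is effective with support $SS\cK$
\cite[Proposition 5.14]{CC}.
At an isolated characteristic point, we have the Milnor formula
$-\dim{\rm tot}\,\phi_x(\cK,f)=(CC\cK,df)_x$ \cite[Theorem 5.9]{CC}.

(c) We have $SS(\cF\boxtimes\cF')\subset SS\cF\times SS\cF'$
\cite[Theorem 2.2.1]{Sa}.

\noindent
For $\ell$-adic $\Lambda$, we define $SS$ and $CC$ of a perverse sheaf
by reducing a torsion free perverse lattice, and extend them to complexes
through perverse cohomology.
The facts that we quote then follow from the finite case.

After enlarging $\Lambda$, fix a non-trivial character
$\mathbf F_p\to\Lambda^\times$ and let $\cL(f)$ be the Artin--Schreier
sheaf of a function $f$. We also use \cite[Th\'eor\`eme 2.4.4]{KL}:

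(d) The projection $(v,w)\mapsto w$ of $\A^2$ is universally locally
acyclic relatively to the extension by zero of $\cL(v/w)$.

Let $T$ be the henselization of $\mathbf P^1$ at $t=\infty$, with generic
point $\eta$.
For a function $f$ and a constructible complex $\cK$ on a smooth scheme
$X$, we take the nearby cycles for $X\times T\to T$ and set
$$\mu_f\cK=R\Psi(\cK\otimes\cL(tf)).$$
Its stalk at $x$ is $R\Gamma(U_x,\cK\otimes\cL(tf))$, where $U_x$ is the
fiber over $\bar\eta$ of the strict localization of $X\times T$ at
$(x,\infty)$.

\begin{lm}\label{mu}
{\rm 1.} The functor $\mu_f$ is perverse $t$-exact. It commutes with
\'etale pull-back and proper push-forward.

{\rm 2.} The complex $\mu_f\cK$ is supported on $df^{-1}(SS\cK)$.
At an isolated characteristic point $x$, we have
$\dim H^q(\mu_f\cK)_x=(CC\,\pH^q\cK,df)_x$.
\end{lm}

\begin{proof}
1. These are properties of $R\Psi$; for $t$-exactness, see
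\cite[Corollaire 4.5]{Il}.

2. Let $x$ be any point. We may assume $f(x)=0$.
Let $\cN$ be the derived direct image of $\cK$ by
$X_{(x)}\to\A^1_{(0)}$.
There is a distinguished triangle $\cK_x\to\cN\to j_!\phi_x(\cK,f)\to$,
where $j$ is the inclusion of the generic point.
Nearby cycles commute with all base changes after a modification of the
base \cite[Th\'eor\`eme 2.1]{Or}, and $\A^1$ has no non-trivial modification.
Applying this to $\A^1\times T\to\A^1$, we see that the derived direct
image of $\cK$ by $U_x\to U_0$ is the pull-back of $\cN$.
Hence, if $v$ is the coordinate of $\A^1$,
$$(\mu_f\cK)_x=R\Gamma(U_0,\cN\otimes\cL(tv))
=R\Gamma(U_0,j_!\phi_x(\cK,f)\otimes\cL(tv)).$$
The second equality follows from (d).
For a Galois representation $V$, the complex
$R\Gamma(U_0,j_!V\otimes\cL(tv))$ is the local Fourier transform of $V$
placed in degree $1$, and has dimension $\dim{\rm tot}\,V$
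(\cite[2.4.2, 2.4.3]{La}, \cite[Appendix B]{AS}).
Thus $(\mu_f\cK)_x$ vanishes if $\phi_x(\cK,f)$ does, and its Euler
characteristic is $-\dim{\rm tot}\,\phi_x(\cK,f)$.
Near an isolated characteristic point, $\mu_f\cK$ has punctual support.
Hence $(\mu_f\pH^q\cK)_x$ is $H^q(\mu_f\cK)_x$ placed in degree $0$,
by 1, and we conclude by (b).
\end{proof}

Let $G$ be a finite group and $\cN$ a constructible complex of
$\Lambda[G]$-modules on a smooth scheme.
Let $P_\bullet\to\Lambda$ be a resolution by finite free
$\Lambda[G]$-modules.
The perverse cohomology sheaves of the derived invariants are
$$\pH^q(G,\cN)=\pH^q\,{\rm Hom}_G(P_{\le r},\cN)\qquad(r\gg0).$$
If $\cN$ is perverse, $\pH^0(G,\cN)$ is its perverse subsheaf of invariants.
If $|G|$ is invertible in $\Lambda$, we have $\pH^q(G,\cN)=\pH^q(\cN^G)$.
The complex ${\rm Hom}_G(P_{\le r},\cN)$ is a successive extension of
shifts of $\cN$.
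Hence $SS\,\pH^q(G,\cN)\subset SS\cN$, and Lemma \ref{mu}.2 gives
\begin{equation}\label{test}
(CC\,\pH^q(G,\cN),df)_y=\dim H^q(G,(\mu_f\cN)_y)
\end{equation}
at an isolated $SS\cN$-characteristic point $y$.

Let $I$ be a finite $G$-set.
We call a family indexed by $I$ {\em $G$-invariant} if it is constant on
each orbit $O$, and then we also use $O$ as an index.
The group $G$ acts on products and tensor products of invariant families
by permutation, with the Koszul sign rule.
The next lemma is the argument of \cite{Fu}, keeping track of this action.

\begin{lm}\label{TS}
Let $(X_i,\cF_i,g_i,x_i)_{i\in I}$ be a $G$-invariant family of smooth
schemes, constructible complexes, functions and points.
Set $\cK=\boxtimes_i\cF_i$, $f=\sum_ig_i$ and $x=(x_i)$.
In the derived category of $\Lambda[G]$-modules, we have
$$(\mu_f\cK)_x\simeq\bigotimes_{i\in I}H^*(\mu_{g_i}\cF_i)_{x_i},$$
where the right hand side has zero differential.
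\end{lm}

\begin{proof}
Choose injective resolutions $J_i$ of $\cF_i\otimes\cL(tg_i)$ on $U_{x_i}$
and quasi-isomorphisms $H^*(\mu_{g_i}\cF_i)_{x_i}\to\Gamma(U_{x_i},J_i)$,
depending only on the orbit of $i$.
The isomorphism $\bigotimes_i\cL(tg_i)\to\cL(tf)$ comes from the addition
of Artin--Schreier torsors, so it is equivariant.
Therefore
$$\bigotimes_iH^*(\mu_{g_i}\cF_i)_{x_i}\to\bigotimes_i\Gamma(U_{x_i},J_i)
\to R\Gamma\bigl(U_x,\bigotimes_i{\rm pr}_i^*J_i\bigr)=(\mu_f\cK)_x$$
is a morphism in the derived category of $\Lambda[G]$-modules.
The second arrow is the K\"unneth morphism for nearby cycles over a trait,
which is an isomorphism \cite[Th\'eor\`eme 4.7]{Il}.
\end{proof}

The following lemma is used only in Section \ref{s4}.
It is a variant of dimensional reduction; compare \cite{DP}.

\begin{lm}\label{red}
Let $\cK$ be a constructible complex and $f$ a function on a smooth
scheme $U$.
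Let $u\colon U\to\A^r$ be smooth and $SS\cK$-acyclic, and let
$y\in Y=u^{-1}(0)$.
Define $\Phi=f+\sum_j\tau_ju_j$ on $U\times\A^r$. Then
$$R\Gamma_c(\{y\}\times\A^r,\mu_\Phi(\cK\boxtimes\Lambda[2r]))
\simeq(\mu_f(\cK|_Y))_y.$$
This is equivariant for a finite group acting on $(U,\cK)$, fixing $f$
and $y$, and permuting the $u_j$.
\end{lm}

\begin{proof}
We have $R\Gamma_c(\A^r,\cL(\lambda))=0$ for a linear form $\lambda\ne0$.
Hence restriction to $Y$ and the trace map identify the direct image with
proper support of $\cK[2r]\otimes\cL(t\Phi)$ on $U\times\eta$ with
$\cK|_Y\otimes\cL(tf)$. This identification is equivariant.
By proper base change for $U\times\mathbf P^r\to U$, it remains to prove
that the extension by zero of $\cK\otimes\cL(t\Phi)$ has no nearby cycles
on the hyperplane at infinity.

Consider the chart $\tau_1=1/z$, $\tau_j=\theta_j/z$ for $j\ge2$.
There $\Phi=v/z$, where $v=zf+u_1+\sum_{j\ge2}\theta_ju_j$.
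Along $z=0$, the component of $a\,dv+b\,dz$ in $T^*U$ is
$a(du_1+\sum\theta_jdu_j)$.
So $g=(v,z)$ is $SS(\cK\boxtimes\Lambda)$-acyclic near $z=0$.
Let $\cN$ be the extension by zero of $\cL(tv/z)$ to $\A^2\times T$.
By the projection formula for locally acyclic morphisms
\cite[Corollary 1.4.1]{Sa}, the derived direct image of $\cK\otimes g^*\cN$
by $U_x\to U_{g(x)}$ is $\cK_x\otimes\cN$, for $x$ at infinity.
Thus it is enough to show $R\Psi\cN=0$.
By (d) and the base change $w=z/t$, the sheaf $\cN$ is locally acyclic
over $\A^1_z\times T$, hence over $T$.
It vanishes on the closed fiber, so $R\Psi\cN=0$.
\end{proof}

\section{Quotients and cotangent bundles}\label{s2}

Let $(X_i)_{i\in I}$ be a $G$-invariant family of smooth quasi-projective
schemes and set $X=\prod_iX_i$.
Let $\pi\colon X\to M$ be the composition of $X\to X/G$ with a closed
immersion into a smooth scheme of dimension $m$. Consider
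$$T^*X\overset{\delta}{\longleftarrow}E=X\times_MT^*M
\overset{\bar\pi}{\longrightarrow}T^*M,\qquad\delta=d\pi.$$
The morphism $\bar\pi$ is finite and its non-empty fibers are $G$-orbits.

For a subgroup $H\subset G$, the fixed loci are
$X^H=\prod_{O\in I/H}X_O$, $(T^*X)^H=\prod_{O\in I/H}T^*X_O$ and
$E^H=X^H\times_MT^*M$.
Let $\delta_H\colon E^H\to(T^*X)^H$ be the restriction of $\delta$.
For an $H$-invariant function $f$, the section $df$ restricts to a section
$d_Hf$ of $(T^*X)^H\to X^H$.
The $O$-component of $d(f|_{X^H})$ is $|O|$ times that of $d_Hf$,
so $f|_{X^H}$ need not determine $d_Hf$.
Let $X_H\subset X^H$ be the open set of points with stabilizer exactly $H$.

\begin{lm}\label{lift}
For $x\in X_H$, every $H$-invariant element of the henselization
$\mathcal O^h_{X,x}$ comes from $\mathcal O^h_{M,\pi(x)}$.
Over $X_H$, the morphism $\delta_H$ is a surjection of vector bundles.
\end{lm}

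\begin{proof}
Quotients commute with flat base change, so
$\mathcal O^h_{X/G,\pi(x)}=(\prod_{x'\in Gx}\mathcal O^h_{X,x'})^G
=(\mathcal O^h_{X,x})^H$.
There are local coordinates at $x$ permuted by $H$.
The differentials of their orbit sums span the invariant covectors.
\end{proof}

For a cycle $A$ of dimension $\dim X^H$ on $(T^*X)^H$ with
$\dim\delta_H^{-1}(|A|)\le m$, we define an $m$-cycle on $T^*M$ by
\begin{equation}\label{push}
\pi_{H!}A=\bar\pi_*\delta_H^!A,
\end{equation}
where $\delta_H^!$ is the Gysin pull-back.
If $H=\langle\sigma\rangle$, we write $\sigma$ for $H$ in these notations.
Let $\tilde f$ be a function on an \'etale neighborhood of $y\in M$ and
set $f=\tilde f\pi$.
The section $\pi^*d\tilde f$ of $E$ satisfies $\delta\circ\pi^*d\tilde f=df$.
Hence, for isolated intersections, the projection formula gives
\begin{equation}\label{proj}
(\pi_{H!}A,d\tilde f)_y=\sum_{x\in\pi^{-1}(y)^H}(A,d_Hf)_x.
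\end{equation}

Let $C_i\subset T^*X_i$ be a $G$-invariant family of reduced closed conical
subschemes of pure dimension $\dim X_i$, and set $C=\prod_iC_i$.
By a {\em pair} $a=(H,D)$, we mean a subgroup $H\subset G$ and an
$H$-stable irreducible component $D=\prod_iD_i$ of $C$.
Then $D^H=\prod_{O\in I/H}D_O$ is integral of dimension $\dim X^H$.
We call $a$ {\em admissible} if $D^H$ has a point over $X_H$.
In this case, let $\widetilde Z_a\subset E$ be the closure of the part of
$\delta_H^{-1}(D^H)$ over $X_H$, and set
$$Z_a=\bar\pi(\widetilde Z_a)\subset T^*M.$$
Both are given the reduced structure.
The group $G$ acts on pairs, and we write $a\sim b$ for conjugate pairs.

\begin{pr}\label{geom}
{\rm 1.} The $\widetilde Z_a$ are the distinct irreducible components of
$\delta^{-1}(C)$, and they have dimension $m$.
We have $\pi_\circ C=\bigcup_aZ_a$, and $Z_a=Z_b$ if and only if $a\sim b$.

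{\rm 2.} For every pair $(H,D)$, we have
$\delta_H^![D^H]=\sum_{H'}[\widetilde Z_{H',D}]$, where $(H',D)$ runs
through the admissible pairs with $H'\supset H$.

{\rm 3.} For an admissible pair $a=(H,D)$, we have
$\sum_{b\sim a}\bar\pi_*[\widetilde Z_b]=[G:H]\cdot[Z_a]$.
\end{pr}

\begin{lm}\label{lin}
Let $W$ be a finite dimensional vector space and $L\subset W\oplus W^*$ a
subspace of dimension $\dim W$.
There is a symmetric map $B\colon W\to W^*$ whose graph is complementary
to $L$.
\end{lm}

\begin{proof}
The graphs of symmetric maps form a dense open subset of the Lagrangian
Grassmannian. So it is enough to find one Lagrangian complement.
Write $L=R\oplus L_0$, where $R$ is the radical of the symplectic form on
$L$. There is an orthogonal decomposition
$W\oplus W^*=(R\oplus R')\perp L_0\perp L_1$ with $R'$ isotropic and dual
to $R$, and with $\dim L_1=\dim L_0$.
Take the sum of $R'$ and the graph of an isomorphism $L_0\to L_1$
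multiplying the form by $-1$.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{geom}}]
1. Let $\widetilde Z$ be the scheme $\delta^{-1}(C)$.
Over $X_H$, its underlying set is the union of the $\delta_H^{-1}(D^H)$.
By Lemma \ref{lift}, those which are non-empty over $X_H$ are irreducible
of dimension $m$ there.
A general point $(x,\zeta)\in\widetilde Z_a$ determines $a$:
the group $H$ is the stabilizer of $x$, and $D$ is the only component of
$C$ containing $\delta(x,\zeta)$.
The last assertion holds because the fibers of $\bar\pi$ are orbits.

Before proving 2 and 3, we find a point $z\in\widetilde Z_a$ at which
$\widetilde Z$ is smooth and $\widetilde Z\to T^*M$ is unramified.
Take $\xi=(\xi_O)\in D^H$ over $x\in X_H$ such that each $C_O$ is smooth
at $\xi_O$.
Local coordinates at $x_O$ identify the tangent space of $T^*X_O$ at
$\xi_O$ with $W_O\oplus W_O^*$, where $W_O=T_{x_O}X_O$.
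They also identify the elements of $W_O^*$ with functions vanishing at $x_O$.
By Lemma \ref{lin}, choose a symmetric $B_O$ whose graph is complementary
to $T_{\xi_O}C_O$.
The squares span the symmetric tensors, also for $p=2$, so we can write
$B_O=\sum_\nu u_{O\nu}\otimes u_{O\nu}$ with $u_{O\nu}\in W_O^*$.
Consider the $H$-invariant function
$$f=\sum_{O\in I/H}\Bigl(\sum_{i\in O}{\rm pr}_i^*\xi_O
-\sum_\nu\sum_{\{i,j\}\subset O,\,i\ne j}
{\rm pr}_i^*u_{O\nu}\cdot{\rm pr}_j^*u_{O\nu}\Bigr).$$
We have $df(x)=\xi$. The derivative of the section $df$ sends $v=(v_i)$ to
the vector whose component of index $i\in O$ is
\begin{equation}\label{hess}
\Bigl(v_i,\ B_Ov_i-B_O\sum_{j\in O}v_j\Bigr).
\end{equation}
Lift $f$ to $\tilde f$ by Lemma \ref{lift}. Set $\omega=\pi^*d\tilde f$ and
$z=\omega(x)\in\widetilde Z_a$.

The image of the derivative of $\delta$ at $z$ contains the vectors
(\ref{hess}), because $\delta\omega=df$.
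It also contains the tangent space of $(T^*X)^H$, by Lemma \ref{lift}.
Hence it contains all the vectors $(v_i,B_Ov_i)_i$, which form a complement
to $T_\xi C$. Thus $\widetilde Z$ is smooth at $z$.

A tangent vector to $\widetilde Z$ at $z$ killed by $\bar\pi_*$ has the form
$\omega_*v$ with $\pi_*v=0$.
By Lemma \ref{lift}, every invariant covector kills $v$, so
$\sum_{j\in O}v_j=0$ for all $O$.
Then (\ref{hess}) shows $(v_i,B_Ov_i)\in T_{\xi_O}C_O$, and $v=0$.
Thus $\widetilde Z\to T^*M$ is unramified at $z$.

2. The scheme $\delta_H^{-1}(D^H)$ is a closed subscheme of $\widetilde Z$.
Its components have dimension at least $m$, because $E^H$ and $(T^*X)^H$
are smooth.
They are therefore components of $\widetilde Z$, and by looking at general
points we see that they are the ones listed.
Since $\widetilde Z$ is generically reduced, the intersection multiplicities
are $1$ \cite[Proposition 7.1]{Ful}.

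3. The morphisms $\widetilde Z_b\to Z_a$ are generically \'etale.
A general point of $Z_a$ has $[G:H]$ inverse images in $E$, and each lies
on exactly one $\widetilde Z_b$.
\end{proof}

We also need the standard existence of test functions.

\begin{lm}\label{exist}
Let $U$ be smooth, let $C'\subset T^*U$ be closed of dimension at most
$\dim U$, and let $\xi\in T^*_xU$.
There is a function $g$ near $x$ with $dg(x)=\xi$ and $dg^{-1}(C')$ finite.
\end{lm}

\begin{proof}
Shrink $U$ so that it has \'etale coordinates whose only common zero is $x$.
Let $Q$ be the affine space of polynomials of degree at most $3$ in them
with linear part $\xi$.
For $x'\ne x$, the affine map $Q\to T^*_{x'}U$, $g\mapsto dg(x')$ is
surjective.
So the set of $(x',g)$ with $x'\ne x$ and $dg(x')\in C'$ has dimension at
most $\dim Q$, and a general $g$ works.
\end{proof}

\section{External products}\label{s3}

We keep the notation of Section \ref{s2}.
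Let $\cF_i$ be a $G$-invariant family of constructible complexes on the
$X_i$. Set $C_i=SS\cF_i$ and $\cK=\boxtimes_i\cF_i$.
Let $\rho$ be a $\Lambda[G]$-module of finite dimension.

For an irreducible component $D_i$ of $C_i$, let $V(\cF_i,D_i)$ be a graded
$\Lambda$-vector space whose dimension in degree $q$ is the multiplicity of
$D_i$ in $CC\,\pH^q\cF_i$.
For a pair $(H,D)$, we set
\begin{equation}\label{N}
V_D=\bigotimes_{i\in I}V(\cF_i,D_i),\qquad
N^q(H,D)=\dim H^q(H,V_D\otimes\rho).
\end{equation}
Here $V_D$ is a complex with zero differential, and $H$ permutes its
factors. The number $N^q(H,D)$ depends only on the conjugacy class of the
pair.

\begin{thm}\label{main}
Let $q$ be an integer and set $\cP^q=\pH^q(G,\pi_*\cK\otimes\rho)$.

{\rm 1.} The perverse sheaf $\cP^q$ is micro-supported on the
$m$-dimensional set $\bigcup_aZ_a$.

{\rm 2.} With $a$ running through the conjugacy classes of admissible
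pairs, we have
\begin{equation}\label{eqmain}
CC\,\cP^q=\sum_aN^q(a)\cdot Z_a.
\end{equation}

{\rm 3.} The singular support of $\cP^q$ is the union of the $Z_a$ such
that $N^q(a)\ne0$.
\end{thm}

For $G=1$ and $M=X$, we have $Z_{1,D}=D$.
Taking $\rho=\Lambda$, the alternating sum and the union over $q$ give
$CC\cK=\boxtimes_iCC\cF_i$ and $SS\cK=\prod_iSS\cF_i$.

\begin{proof}
1. By (a) and (c), we have $SS\cP^q\subset SS\pi_*\cK\subset\pi_\circ C$.
Apply Proposition \ref{geom}.1.

2. By 1, the difference of the two sides is of the form
$\sum_a\varepsilon_aZ_a$.
We prove $\varepsilon_a=0$ for $a=(H,D)$ by induction on $|H|$.

Take $\xi=(\xi_O)\in D^H$ over $x\in X_H$ such that $D_O$ is the only
component of $C_O$ containing $\xi_O$.
By Lemma \ref{exist}, choose for each $O\in I/H$ a function $g_O$ with
$dg_O(x_O)=\xi_O$ and with an isolated characteristic point at $x_O$.
Set $e_O=(D_O,dg_O)_{x_O}\ge1$, and define a finite $H$-set by
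$$\Sigma=\prod_{i\in I}\{1,\ldots,e_i\}.$$
The function $f=\sum_ig_i$ is $H$-invariant and has an isolated
$C$-characteristic point at $x$.
By Lemma \ref{lift}, it lifts to a function $\tilde f$ on an \'etale
neighborhood of $y=\pi(x)$.
The characteristic locus of $\tilde f\pi$ is $G$-stable and its image is
$d\tilde f^{-1}(\pi_\circ C)$.
So $y$ is an isolated $\pi_\circ C$-characteristic point.
We intersect both sides of (\ref{eqmain}) with $d\tilde f$ at $y$.

By Lemma \ref{mu}.2, we have
$H^*(\mu_{g_i}\cF_i)_{x_i}\simeq V(\cF_i,D_i)\otimes\Lambda^{e_i}$.
Hence Lemmas \ref{mu}.1 and \ref{TS} give
$(\mu_{\tilde f}\pi_*\cK)_y\simeq{\rm Ind}_H^G(V_D\otimes\Lambda[\Sigma])$.
Let $H_u$ denote the stabilizer of $u\in\Sigma$.
By (\ref{test}) and Shapiro's lemma,
\begin{equation}\label{left}
(CC\,\cP^q,d\tilde f)_y=\sum_{u\in\Sigma/H}N^q(H_u,D).
\end{equation}

For an admissible pair $b$, let $\iota(b)$ be the intersection number of
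$\widetilde Z_b$ with the section $\pi^*d\tilde f$ at $x$.
For other pairs, set $\iota(b)=0$.
By the choice of $\xi$, we have $\iota(b)=0$ unless $b=(H',D)$ with
$H'\subset H$.
For a subgroup $H''\subset H$, the section $d_{H''}f$ is the product of the
$dg_O$ for $O\in I/H''$. So Proposition \ref{geom}.2 gives
$$\sum_{H''\subset H'\subset H}\iota(H',D)=(D^{H''},d_{H''}f)_x
=\prod_{O\in I/H''}e_O=|\Sigma^{H''}|.$$
By descending induction on $H'$, the number $\iota(H',D)$ is the number of
$u\in\Sigma$ with $H_u=H'$.
In particular, all the pairs $(H_u,D)$ are admissible.
The section $\pi^*d\tilde f$ is $G$-equivariant and $\pi^{-1}(y)=G/H$.
Thus Proposition \ref{geom}.3 gives, for admissible $b=(H',D')$,
\begin{equation}\label{right}
(Z_b,d\tilde f)_y=\frac{[G:H]}{[G:H']}\sum_{b'\sim b}\iota(b')
=\#\{u\in\Sigma/H\mid(H_u,D)\sim b\}.
\end{equation}
By (\ref{left}) and (\ref{right}), we obtain
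$\sum_{u\in\Sigma/H}\varepsilon_{(H_u,D)}=0$.
The terms with $H_u\ne H$ vanish by induction.
Since $\Sigma^H$ is not empty, we conclude that $\varepsilon_a=0$.

3. This follows from 2 and (b).
\end{proof}

To express the formula in terms of fixed loci, we use M\"obius inversion on
subgroups, as for the marks of the Burnside ring.
Define integers $c^q(H,D)$ for all pairs by
\begin{equation}\label{c}
\sum_{H'\subset H}c^q(H',D)=|H|\cdot N^q(H,D).
\end{equation}
They are invariant under conjugation, and do not change if $G$ is replaced
by a subgroup containing $H$.
If $\Lambda$ is finite, characters and traces below are Brauer characters.

\begin{cor}\label{char}
{\rm 1.} With $(H,D)$ running through all pairs, we have
$$CC\,\cP^q=\frac1{|G|}\sum_{(H,D)}c^q(H,D)\cdot\pi_{H!}[D^H].$$

{\rm 2.} If $|G|$ is invertible in $\Lambda$ and $\chi_\rho$ is the
character of $\rho$, then
$$CC(\pi_*\cK\otimes\rho)^G=\frac1{|G|}\sum_{\sigma\in G}\chi_\rho(\sigma)
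\cdot\pi_{\sigma!}\bigl(\boxtimes_{O\in I/\sigma}CC\cF_O\bigr).$$
\end{cor}

\begin{proof}
1. By Proposition \ref{geom}.2 and (\ref{c}), the right hand side is the sum
of $[G:H]^{-1}N^q(H,D)\,\bar\pi_*[\widetilde Z_{H,D}]$ over all admissible
pairs. By Proposition \ref{geom}.3, this is (\ref{eqmain}).

2. Let $m(D_i)$ be the multiplicity of $D_i$ in $CC\cF_i$.
It is the Euler characteristic of $V=V(\cF_i,D_i)$.
It is also the alternating trace of an $r$-cycle on $V^{\otimes r}$.
Indeed, only the $v^{\otimes r}$ for basis vectors $v$ contribute, and $v$
of degree $j$ contributes $(-1)^{jr}(-1)^{j(r-1)}=(-1)^j$. Hence
$$|H|\sum_q(-1)^qN^q(H,D)=\sum_{\sigma\in H}\chi_\rho(\sigma)
\prod_{O\in I/\sigma}m(D_O).$$
Thus $\sum_q(-1)^qc^q(H,D)$ is the same sum restricted to the generators
$\sigma$ of $H$, and 2 follows from 1.
\end{proof}

\begin{cor}\label{milnor}
Let $U\to X$ be an equivariant \'etale morphism and $f$ an invariant
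function on $U$.
Let $B\subset U$ be a finite $G$-stable set of isolated $C$-characteristic
points, and set $\mu_B=\bigoplus_{x\in B}(\mu_f\cK)_x$. Then
$$\dim H^q(G,\mu_B\otimes\rho)=\frac1{|G|}\sum_{(H,D)}c^q(H,D)
\sum_{x\in B^H}(D^H,d_Hf)_x.$$
If $|G|$ is invertible in $\Lambda$, the alternating trace of $\sigma\in G$
on $\mu_B$ is
$$\sum_{x\in B^\sigma}
\bigl(\boxtimes_{O\in I/\sigma}CC\cF_O,\ d_\sigma f\bigr)_x.$$
\end{cor}

The order of $\sigma$ may be divisible by $p$.
For constant coefficients over $\mathbf C$, compare \cite{Wa}.

\begin{proof}
We may assume that $B$ is an orbit $Gx$.
Neither side of the first formula changes if we replace $(G,B)$ by
$(G_x,\{x\})$.
After this replacement, lift $f$ by Lemma \ref{lift}.
The formula then follows from Corollary \ref{char}.1, (\ref{test}) and
(\ref{proj}).
Now take the alternating sum, as in Corollary \ref{char}.2.
It shows that the two class functions in the second assertion have the same
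scalar product with every character, after enlarging $\Lambda$.
So they are equal.
\end{proof}

\begin{cor}\label{sym}
Let $\cF$ be a perverse sheaf on a smooth quasi-projective scheme of any
dimension, with $CC\cF=\sum_Dm(D)\cdot D$. Let $G=\mathfrak S_r$ act on
$\cF^{\boxtimes r}$.
The $Z_a$ are indexed by the unordered families $(\lambda_j,D_j)_j$, where
$\sum_j\lambda_j=r$ is a partition, the $D_j$ are components of $SS\cF$, and
no cotangent fiber occurs twice among them.
The multiplicity of $Z_a$ in the characteristic cycle of the symmetric
power $\pH^0(\mathfrak S_r,\pi_*\cF^{\boxtimes r})$ is
$$\prod_j\binom{m(D_j)+\lambda_j-1}{\lambda_j}.$$
If $2$ is invertible in $\Lambda$, its multiplicity for the alternating
power is $\prod_j\binom{m(D_j)}{\lambda_j}$.
\end{cor}

\begin{proof}
The stabilizers are Young subgroups $\prod_j\mathfrak S_{\lambda_j}$.
Admissibility means that one can choose distinct points in the images of
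the $D_j$. This fails exactly when a fiber is repeated.
Apply Theorem \ref{main} to the trivial and the sign representations.
\end{proof}

The results of this section also hold in characteristic $0$.
By the Lefschetz principle, we may take $k=\mathbf C$.
Replace $(\mu_f\cK)_x$ by the stalk of
$R\Gamma_{\{{\rm Re}f\ge{\rm Re}f(x)\}}\cK^{\rm an}$, which is
$\phi_x(\cK,f)[-1]$.
Lemma \ref{mu} is then classical \cite{KS}.
Lemma \ref{TS} holds because the Thom--Sebastiani isomorphism of \cite{Ma}
is the cup product with supports.
Sections \ref{s2} and \ref{s3} use no other property of $\mu_f$.

\section{Fiber products}\label{s4}

We keep $X_i,\cF_i,\cK,C$ and $\rho$ as in Section \ref{s3}, with $p>0$ and
$I\ne\emptyset$.
Let $S$ be a smooth quasi-projective scheme of dimension $n$, and let
$X_i\to S$ be a $G$-invariant family of smooth morphisms.
Let $h\colon Y\to X$ be the immersion of the fiber product of the $X_i$ over
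$S$. Then $h^*\cK$ is the external product of the $\cF_i$ over $S$.
In this section, $\pi\colon Y\to Y/G\subset M$ is the quotient followed by a
closed immersion into a smooth scheme of dimension $m$.

At a point of $Y^H$, take local coordinates $s$ on $S$.
Complete their pull-backs $s_i$ to an $H$-invariant family of coordinates
$(s_i,w_i)$ on the $X_i$.
Then $(s,(w_i)_i)$ are coordinates on $Y$ permuted by $H$.
Hence $Y^H$ is smooth and $(T^*Y)^H$ is a vector bundle of rank $\dim Y^H$
on it. Moreover Lemma \ref{lift}, (\ref{push}) and (\ref{proj}) apply to $Y$.
The morphism $dh\colon Y^H\times_{X^H}(T^*X)^H\to(T^*Y)^H$ is
\begin{equation}\label{dh}
(\alpha_O\,ds_O+\beta_O\,dw_O)_O\longmapsto
\sum_O\Bigl(|O|\,\alpha_O\,ds+\beta_O\sum_{i\in O}dw_i\Bigr).
\end{equation}
For a linear combination $A$ of the $D^H$, let $h_H^\circ A$ be the
push-forward by (\ref{dh}) of the Gysin restriction of $A$ along
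$Y^H\to X^H$.
Define $c_S^q(H,D)$ by (\ref{N}) and (\ref{c}), with $V_D$ replaced by
\begin{equation}\label{VS}
\Bigl(\bigotimes_{i\in I}\bigl(V(\cF_i,D_i)[n]\bigr)\Bigr)[-n].
\end{equation}

\begin{thm}\label{rel}
Assume that $h$ is properly $C$-transversal, and set
$\cP^q_S=\pH^q(G,\pi_*h^*\cK\otimes\rho)$.

{\rm 1.} The set $\pi_\circ h^\circ C$ contains $SS\cP^q_S$ and has
dimension at most $m$.
The $\pi_{H!}h_H^\circ[D^H]$ are well defined $m$-cycles supported on it.

{\rm 2.} We have
\begin{equation}\label{eqrel}
CC\,\cP^q_S=\frac1{|G|}\sum_{(H,D)}c_S^q(H,D)\cdot\pi_{H!}h_H^\circ[D^H],
\end{equation}
and $SS\cP^q_S$ is the support of this cycle.

{\rm 3.} If $|G|$ is invertible in $\Lambda$, then
$CC(\pi_*h^*\cK\otimes\rho)^G$ equals
$$\frac1{|G|}\sum_{\sigma\in G}(-1)^{n(|I/\sigma|-1)}\chi_\rho(\sigma)
\cdot\pi_{\sigma!}h_\sigma^\circ
\bigl(\boxtimes_{O\in I/\sigma}CC\cF_O\bigr).$$
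\end{thm}

\begin{proof}
1. The inclusion follows from (a) and (c).
Let $\bar s$ be a geometric point of $S$, not necessarily closed, over which
every $C_i$ has a non-empty fiber.
The integers $\epsilon_i=\dim C_{i,\bar s}-(\dim X_i-n)$ are non-negative.
The condition $\dim h^*C\le\dim Y$ says that $\sum_{i\in I}\epsilon_i$ is at
most the codimension of $\bar s$, for all such $\bar s$.
The same then holds for $\sum_{O\in I/H}\epsilon_O$. Hence
\begin{equation}\label{dim}
\dim(Y^H\times_{X^H}C^H)\le\dim Y^H.
\end{equation}
Since $dh$ is finite on $h^*C$, the cycles $h_H^\circ[D^H]$ are defined.

Let $R\subset h^*C$ be the inverse image of $(T^*Y)^H$.
Choose an index $i_O$ in each $H$-orbit, and map $R$ to
$Y^H\times_{X^H}C^H$ by $(\xi_i)\mapsto(\xi_{i_O})$.
We claim that the fibers are finite.
If $i\in O$ and $i\ne i_O$, then $\xi_i$ and $\xi_{i_O}$ have the same image
in $T^*(X_O/S)$.
At the point in question, $C_O$ contains no non-zero covector $\tau$ coming
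from $S$. Otherwise $(\tau,-\tau,0,\ldots,0)$ would lie in $C$ and be killed
by $dh$.
So the fiber of $C_O$ at this point is finite over that of $T^*(X_O/S)$,
which proves the claim.

By (\ref{dim}), we obtain $\dim(h^\circ C)^H\le\dim Y^H$.
By Lemma \ref{lift}, the part of $d\pi^{-1}(h^\circ C)$ over $Y_H$ has
dimension at most $m$. This holds for every $H$, and 1 follows.

2. By 1 and Lemma \ref{exist}, it is enough to compare the intersection
numbers of both sides with $d\tilde f$ at an isolated
$\pi_\circ h^\circ C$-characteristic point $\pi(y)$.
We use (\ref{test}) and (\ref{proj}), and replace $G$ by the stabilizer of
$y$ as in Corollary \ref{milnor}.
It remains to prove
\begin{equation}\label{local}
\dim H^q(G,(\mu_fh^*\cK)_y\otimes\rho)
=\frac1{|G|}\sum_{(H,D)}c_S^q(H,D)\,(h_H^\circ[D^H],d_Hf)_y
\end{equation}
for $y\in Y^G$ and an invariant $f\in\mathcal O^h_{Y,y}$ with an isolated
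$h^\circ C$-characteristic point at $y$.

Embed $Y$ in $X\times S$, and take coordinates $(s_i,w_i)_i$ and $s$ at $y$
as above.
We regard $f=f(s,w)$ as an invariant function on an equivariant \'etale
neighborhood $U$ of $y$ in $X\times S$.
Set $u=(s_i-s)_i\colon U\to(\A^n)^I$.
After shrinking $U$, the morphism $u$ is smooth with zero locus $Y$, and
$f|_Y$ has no characteristic point other than $y$.
Since $h$ is $C$-transversal, we may also assume that $u$ is
$C\times0$-acyclic, where $0$ denotes the zero section. Set
$$\Phi=f+\sum_{i\in I}\tau_i\cdot(s_i-s)\quad\text{on }U\times(\A^n)^I.$$
This scheme is \'etale over $X'=\prod_i(X_i\times\A^n)\times S$.
The group $G$ permutes the factors of $X'$ and fixes the last one.
Let $\cK'$ be the external product of the $\cF_i\boxtimes\Lambda[2n]$ and of
$\Lambda_S$.
The product of their singular supports is $C'=C\times0$.
For its component $D'=D\times0$, the complex $V_{D'}$ is (\ref{VS}).

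Write a covector on $X_i$ as $\alpha_i\,ds_i+\beta_i\,dw_i$.
On $C'$, the section $d\Phi$ is defined by the equations
\begin{equation}\label{lag}
\alpha_i=\tau_i,\qquad s_i=s,\qquad
\beta_i=\frac{\partial f}{\partial w_i},\qquad
\sum_i\tau_i=\frac{\partial f}{\partial s}.
\end{equation}
Thus the characteristic locus $B$ of $\Phi$ is identified with the set of
$\xi\in h^*C$ such that $dh(\xi)=df(y)$. It is finite and lies over $y$.
Lemmas \ref{mu}.2 and \ref{red} give an equivariant isomorphism
\begin{equation}\label{iso}
(\mu_fh^*\cK)_y\simeq\bigoplus_{b\in B}(\mu_\Phi\cK')_b.
\end{equation}
On $D'^H$, the section $d_H\Phi$ is defined by (\ref{lag}) with one index for
each $H$-orbit. The last equation becomes
$\sum_O|O|\tau_O=\partial f/\partial s$.
The first two systems of equations give the Gysin restriction of $[D^H]$
along $Y^H\to X^H$.
The last two are then the pull-backs by (\ref{dh}) of the equations of
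$d_Hf$. By the projection formula,
\begin{equation}\label{int}
\sum_{b\in B^H}(D'^H,d_H\Phi)_b=(h_H^\circ[D^H],d_Hf)_y.
\end{equation}
Corollary \ref{milnor} for $\cK'$ and $\Phi$, together with (\ref{iso}) and
(\ref{int}), gives (\ref{local}).
The assertion on $SS\cP^q_S$ follows from (b).

3. The shifts in (\ref{VS}) multiply the alternating trace of $\sigma$ by
$(-1)^{n(|I/\sigma|-1)}$. We conclude as in Corollary \ref{char}.2.
\end{proof}

If $h$ is only $C$-transversal, the characteristic cycles of the factors do
not determine that of the product, even for $G=1$.
Let $S=X_1=X_2=\A^2$ with coordinates $x,y$.
Let $j$ be the open immersion of the complement of $L=\{x=0\}$, and let
$r>2$ be a multiple of $p$.
The singular support of $\cF=j_!\cL(y/x^r)$ is the union of the zero section
and the line bundle on $L$ spanned by $dy$ \cite[Section 7.3]{CC}.
For $c\in k^\times$, set $\cF_c=j_!\cL(c/x^{r-1})$.
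Its characteristic cycle does not depend on $c$, and is supported on the
zero section and $T^*_LS$.
Both sheaves are perverse after the shift $[2]$, and the diagonal is
$SS\cF\times SS\cF_c$-transversal.
However, $\cF\otimes\cF_c$ is the pull-back of $\cF$ by
$(x,y)\mapsto(x,y+cx)$.
Its characteristic cycle therefore contains the line bundle on $L$ spanned
by $dy+c\,dx$, and depends on $c$.
Without proper transversality, one can still ask for (\ref{eqrel}) modulo
rational equivalence; we do not address that question here.

\end{document}
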